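\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the chemical distance bound for level-sets of the planar metric graph Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider level-sets of the Gaussian free field on the metric graph of a planar box of size $N$. Ding and Wirth proved that, conditioned on a crossing, the chemical distance across a macroscopic annulus is at most of order $N(\log N)^{1/4}$ with high probability. We give a short proof, which also bounds the conditional expectation of the distance. It rests on one exponential martingale, a telescoping sum of capacities and the Cauchy--Schwarz inequality, and it uses no stochastic calculus.
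\end{abstract}

\section{Introduction}

\subsection{The free field on the metric graph of a box}

This paper concerns the length of crossings in level-sets of the two-dimensional Gaussian free field. We first describe the model. For $r\geq 1$, put $V_r=[-r,r]^2\cap\mathbb Z^2$ and $\partial V_r=\{v\in V_r:|v|_\infty=\lfloor r\rfloor\}$. The metric graph $\tV_r\subset\mathbb R^2$ is the union of the closed unit segments joining neighbors in $V_r$.

For an integer $N\geq2$, the Gaussian free field $\{\phi_x:x\in\tV_N\}$ with Dirichlet boundary conditions is a continuous centered Gaussian process, whose covariance we denote by $G$. For vertices $v,w$, the number $G(v,w)$ is the expected number of visits to $w$ by a simple random walk started at $v$, before it hits $\partial V_N$. Given the values at the vertices, the field on each edge is their linear interpolation plus an independent Brownian bridge, with variance $4r(1-r)$ at distance $r$ from an endpoint \cite{Lupu}. The only estimate we quote is
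\begin{equation}\label{eq:green}
1\leq G(v,v)\leq C\log N,\qquad v\in V_N\setminus\partial V_N
\end{equation}
(see \cite[Theorem 4.4.4 and Proposition 4.6.2]{LL}).

\subsection{Main results}

For $h\in\mathbb R$ and two sets of vertices $B,B'$, the chemical distance $D_{N,h}(B,B')$ is the length of the shortest path from $B$ to $B'$ in $\{x\in\tV_N:\phi_x\geq h\}$. It is infinite if there is no such path. (Giving the edges length $2$, as in \cite{DW}, doubles all distances and changes nothing else.)

\begin{theorem}\label{thm:main}
Fix $h\in\mathbb R$ and $0<\alpha<\beta<\gamma<1$, and let $\cE=\{D_{N,h}(V_{\alpha N},\partial V_{\gamma N})<\infty\}$. There is a constant $C=C(h,\alpha,\beta,\gamma)$ such that for all large $N$,
\[
\E\big[D_{N,h}(V_{\alpha N},\partial V_{\beta N})\bigm|\cE\big]\leq CN(\log N)^{1/4}.
\]
\end{theorem}

Markov's inequality now gives the main theorem of Ding and Wirth \cite[Theorem 1]{DW}, with a constant of order $1/\epsilon$.

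\begin{corollary}\label{cor:DW}
In the setting of Theorem~\ref{thm:main}, for every $\epsilon>0$,
\[
\limsup_{N\to\infty}\PP\big(D_{N,h}(V_{\alpha N},\partial V_{\beta N})>C\epsilon^{-1}N(\log N)^{1/4}\bigm|\cE\big)\leq\epsilon .
\]
\end{corollary}

\subsection{Related work}

Ding and Li \cite{DL} used Makarov's theorem to show that, with positive probability, the distance across an annulus in the discrete level-set is at most $N^{1+o(1)}$. Ding and Wirth \cite{DW} then proved Corollary~\ref{cor:DW}, with an unspecified dependence on $\epsilon$, by means of a continuous-time exploration martingale. Their method was developed further in \cite{DWW}. Bi, Gao and Li \cite{BGL} recently used it to sketch the analogue of Corollary~\ref{cor:DW} on the discrete lattice. We know of no proof by another method.

The strategy below is that of \cite{DW}. One grows chemical balls and shows that a ball can lead to a crossing only if a harmonic average of the field on its boundary is not too small. This is played against an $\ell^2$ bound on the harmonic weights and a volume bound on the cluster. Our Lemmas~\ref{lem:cross}, \ref{lem:layer}, \ref{lem:l2} and \ref{lem:volume} are the counterparts of Lemmas 18, 20, 22 and 23 there. The simplifications are the following.
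\begin{itemize}
\item We test the field against an equilibrium measure, so that conditional variances are exactly differences of capacities. One exponential martingale, evaluated at two sets, then replaces the continuity of the exploration martingale, the Dubins--Schwarz theorem and the hitting time formulas for Brownian motion with drift. Estimates on harmonic measure are replaced by the Cauchy--Schwarz inequality along lattice lines.
\item We bound the probability that the distance exceeds $n$ for each $n$ separately, and sum over $n$. No event controlling the whole exploration is needed. A single use of Cauchy--Schwarz replaces the dyadic decomposition of the field values.
\item We prove the $\ell^2$ bound for the vertex sets of the balls, where it is a telescoping sum. This removes the analysis of partially explored edges.
\item The same martingale shows that $\PP(\cE)$ is bounded below. In \cite{DW} this is obtained by adapting \cite[Proposition 4]{DL}, and the details are omitted.
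\end{itemize}

The individual tools have their own history. Exploration martingales on metric graphs go back to Lupu and Werner \cite{LW}. Drewitz, Pr\'evost and Rodriguez \cite{DPR22,DPR23} computed the Laplace transform of the capacity of a cluster, and in \cite{DPR23} they did so from the strong Markov property and the sweeping identity. Proposition~\ref{prop:survival} is a conditional, one-sided variant of their capacity tail estimate. The proof of Lemma~\ref{lem:cross} is a quantitative form of the argument of Bricmont, Lebowitz and Maes \cite{BLM}, and Lemma~\ref{lem:cap} is classical potential theory. None of the percolation results just mentioned is used as an input.

\subsection{Discussion of further questions}

We do not improve the order $N(\log N)^{1/4}$, and the following questions are left untouched.
\begin{itemize}
\item Is the distance of order $N$? In our proof the logarithm enters only through the volume bound of Lemma~\ref{lem:volume}.
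\item Does Theorem~\ref{thm:main} hold with $\gamma=\beta$? Our constant diverges as $\gamma\downarrow\beta$.
\end{itemize}
We also do not discuss the results of \cite{DW} in dimensions $d\geq3$, which were rederived and extended in \cite{DPR23}.

\subsection{Notation and organization}

Constants $c,C>0$ depend only on $h,\alpha,\beta,\gamma$ and may change from line to line, and $N$ is assumed large in terms of these parameters. We write $N_\alpha=\lfloor\alpha N\rfloor$, and similarly $N_\beta$ and $N_\gamma$. We set
\[
A=\tV_{\alpha N},\qquad \Lambda=\tV_{\gamma N},\qquad \psi=\phi-h,\qquad \psi^\pm=\max(\pm\psi,0).
\]
Topological notions refer to $\tV_N$. For a finitely supported $\mu$, we write $\ip{\mu}{f}=\sum_x\mu(x)f(x)$.

Section~\ref{sec:mart} sets up the martingale and derives the one probabilistic estimate that we need. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

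\section{Exponential exploration martingale}\label{sec:mart}

We start with some potential theory. A \emph{test function} is a continuous, piecewise linear function on $\tV_N$ that vanishes on $\partial V_N$. Let $Lf(x)$ be $-\frac14$ times the sum of the outgoing slopes of $f$ at $x$, and call $f$ harmonic at $x$ if $Lf(x)=0$. For test functions $f$ and $g$, integration by parts gives
\[
Q(f,g):=\frac14\int_{\tV_N}f'g'=\ip{Lf}{g}.
\]
We write $Q(f)=Q(f,f)$. With this normalization, for $y\in\Lambda$ the function $G(\cdot,y)$ is the test function with $LG(\cdot,y)=\delta_y$ off $\partial V_N$.

Let $K\subset\Lambda$ be nonempty and compact with finitely many components, so that its boundary is finite. Let $H_Kf$ be the continuous function that equals $f$ on $K$, vanishes on $\partial V_N$ and is harmonic elsewhere. The equilibrium potential, equilibrium measure and capacity of $K$ are
\[
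u_K=H_K1,\qquad e_K=(Lu_K)\mathbf 1_K,\qquad \Cp K=\ip{e_K}{1}.
\]
The measure $e_K$ is carried by the boundary of $K$, and $Q(u_K,f)=\ip{e_K}{f}$ for every test function $f$. In particular $\Cp K=Q(u_K)$.

\begin{lemma}\label{lem:cap}
Let $K\subset K'$ be two such sets.
\begin{enumerate}
\item[(a)] $0\leq e_{K'}\leq e_K$ on $K$.
\item[(b)] $\Cp K'-\Cp K=\ip{e_{K'}}{1-u_K}=Q(u_{K'}-u_K)$.
\item[(c)] If $f$ is a test function and the vertices $v_1,\dots,v_k$ lie in distinct columns, or in distinct rows, then $Q(f)\geq\frac1{4N}\sum_jf(v_j)^2$.
\item[(d)] $c\leq\Cp A\leq\Cp\Lambda\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the maximum principle $u_K\leq u_{K'}\leq1$, with equality on $K$. Now compare slopes.

(b) Both equalities follow from $\ip{e_{K'}}{u_K}=Q(u_{K'},u_K)=\ip{e_K}{u_{K'}}=\Cp K$.

(c) Join $v_j$ to $\partial V_N$ along its column (or row) by a segment of length at most $N$. These segments are disjoint, and by Cauchy--Schwarz the integral of $(f')^2$ over the $j$th one is at least $f(v_j)^2/N$.

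(d) The first inequality is (c) for $f=u_A$, and the second follows from (b). For the third, let $f(x)=\min\{1,(N-|x|_\infty)/(N-N_\gamma)\}$. Its slopes are at most $C/N$, so $Q(f)\leq C$. Since $f=1$ on $\Lambda$, we have $\Cp\Lambda=Q(u_\Lambda,f)\leq(\Cp\Lambda)^{1/2}Q(f)^{1/2}$.
\end{proof}

For an open set $U$, let $\cF_U=\sigma(\phi_x:x\in U)$. A \emph{stopping set} is a random nonempty compact connected set $K\subset\Lambda$ such that $\{K\subset U\}\in\cF_U$ for every open $U$. Its $\sigma$-field $\cF_K$ consists of the events $F$ such that $F\cap\{K\subset U\}\in\cF_U$ for every open $U$. Both $K$ and $\phi|_K$ are $\cF_K$-measurable, and $K\subset K'$ implies $\cF_K\subset\cF_{K'}$. We use the standard strong Markov property; see \cite[Chapter 2, Section 2.4, Theorem 4]{Roz}, and \cite[Section 1]{Sz} or \cite[Section 2.4]{DPR22} for metric graphs.

\begin{theorem}\label{thm:markov}
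Let $K$ be a stopping set. Given $\cF_K$, the field $\phi$ is Gaussian with mean $H_K\phi$ and covariance $G_K$, the Green function with zero boundary values on $K\cup\partial V_N$.
\end{theorem}

For $\lambda\in\mathbb R$, define
\[
W_\lambda(K)=\exp\Big(\lambda\ip{e_K}{\phi}-\frac{\lambda^2}{2}\Cp K\Big).
\]

\begin{proposition}\label{prop:mart}
The variable $\ip{e_\Lambda}{\phi}$ is centered Gaussian with variance $\Cp\Lambda$. For every stopping set $K$,
\[
\E[W_\lambda(\Lambda)\mid\cF_K]=W_\lambda(K).
\]
Hence $\E W_\lambda(K)=1$, and $\E[W_\lambda(K')\mid\cF_K]=W_\lambda(K)$ for stopping sets $K\subset K'$.
\end{proposition}

\begin{proof}
The first claim holds because $\sum_yG(\cdot,y)e_\Lambda(y)=u_\Lambda$. For the second, by Theorem~\ref{thm:markov} it suffices to show that the conditional mean and variance of $\ip{e_\Lambda}{\phi}$ are $\ip{e_K}{\phi}$ and $\Cp\Lambda-\Cp K$.

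Let $f$ be a test function that agrees with $H_K\phi$ outside the interior of $K$. Neither $e_\Lambda$ nor $e_K$ charges that interior, so
\[
\ip{e_\Lambda}{H_K\phi}-\ip{e_K}{\phi}=Q(u_\Lambda-u_K,f)=\ip{Lf}{u_\Lambda-u_K}=0.
\]
The last equality holds because $u_\Lambda-u_K$ vanishes on $K\cup\partial V_N$ and $f$ is harmonic elsewhere.

Next, $\sum_yG_K(\cdot,y)e_\Lambda(y)=u_\Lambda-u_K$, since both sides vanish on $K\cup\partial V_N$ and have the same image under $L$ elsewhere. So the conditional variance is $\ip{e_\Lambda}{1-u_K}$, which equals $\Cp\Lambda-\Cp K$ by Lemma~\ref{lem:cap}(b).
\end{proof}

Our stopping sets will be chemical balls. Call a path \emph{admissible} if it stays in $\Lambda\cap\{\psi\geq0\}$. Let the source $B$ be either $A$ or a single vertex of $\Lambda$. For $t\in[0,\infty]$, let $\cI^B_t$ be the union of $B$ and all admissible paths of length at most $t$ that start at a vertex of $B$. This set is connected. It meets each edge in at most two closed intervals, so it is compact.

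To see that $\cI^B_t$ is a stopping set, take an open $U\supset B$ and define $J$ in the same way, using only paths contained in $U$. If $\cI_t^B\subset U$, then $\bar J=\cI_t^B\subset U$. Otherwise one of the paths forming $\cI^B_t$ leaves $U$, and its first point outside $U$ lies in $\bar J$. Thus $\{\cI_t^B\subset U\}=\{\bar J\subset U\}\in\cF_U$.

The next proposition says that a ball is unlikely to grow much further if the field on its boundary is barely above $h$.

\begin{proposition}\label{prop:survival}
Let $K=\cI^B_t$ and $K'=\cI^B_\infty$. For $0<s\leq1$,
\[
\PP(\Cp K'-\Cp K\geq s\mid\cF_K)\leq\frac{4(1+|h|)}{\sqrt s}\,\ip{e_K}{\psi^+}.
\]
\end{proposition}

\begin{proof}
Write $\Delta=\Cp K'-\Cp K\geq0$ and $Y=\ip{e_K}{\psi^+}$, and let $p$ be the conditional probability in question. Since $\psi^-=0$ on $K'\setminus K$, Lemma~\ref{lem:cap}(a) gives
\[
\ip{e_{K'}}{\psi}\geq-\ip{e_{K'}}{\psi^-}\geq-\ip{e_K}{\psi^-}=\ip{e_K}{\psi}-Y .
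\]
Equivalently, $\ip{e_{K'}}{\phi}-\ip{e_K}{\phi}\geq h\Delta-Y$. Take $\lambda=2|h|+2/\sqrt s$, so that $\lambda(\lambda/2+h)\geq2/s$. Then
\[
\frac{W_{-\lambda}(K')}{W_{-\lambda}(K)}\leq e^{\lambda Y-\lambda(\lambda/2+h)\Delta}\leq e^{\lambda Y}e^{-2\Delta/s}.
\]
By Proposition~\ref{prop:mart}, the left side has conditional expectation $1$ given $\cF_K$. Hence
\[
1\leq e^{\lambda Y}(1-p+pe^{-2})\leq e^{\lambda Y-p/2},
\]
and so $p\leq2\lambda Y$.
\end{proof}

\section{Chemical distance across an annulus}\label{sec:proof}

We deduce Theorem~\ref{thm:main} from four lemmas, which are proved in the subsections that follow.

Write $D=D_{N,h}(V_{\alpha N},\partial V_{\beta N})$ and $\cI_n=\cI^A_n$. Let $S_n$ be the set of vertices in $\cI_n$. For integers $n\geq1$, let $\cA_n=S_n\setminus S_{n-1}$ be the $n$th layer, and put $\cA_\infty=\emptyset$. A path from $V_{\alpha N}$ cannot leave $\Lambda$ without meeting $\partial V_{\beta N}$ and $\partial V_{\gamma N}$. Therefore
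\[
\{D>n\}=\{\cI_n\cap\partial V_{\beta N}=\emptyset\}\in\cF_{\cI_n},\qquad
\cE=\{\cI_\infty\cap\partial V_{\gamma N}\neq\emptyset\}\in\cF_{\cI_\infty}.
\]

The advantage of the metric graph lies in the following fact. For $n\in\{1,2,\dots,\infty\}$,
\begin{equation}\label{eq:boundary}
\text{if $\cI_n\cap\partial V_{\gamma N}=\emptyset$, then every boundary point $x$ of $\cI_n$ with $\psi_x>0$ lies in $\cA_n$.}
\end{equation}
Indeed, the boundary points of $A$ are vertices, so $x$ is reached from $V_{\alpha N}$ by an admissible path (possibly of length zero). If the shortest such path had length less than $n$, then by continuity it could be extended in every direction, and $x$ would be an interior point. So $n$ is finite and this length is exactly $n$. As the length is an integer, $x$ is a vertex, and it does not belong to $S_{n-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First, the conditioning costs only a constant factor.

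\begin{lemma}\label{lem:cross}
$\PP(\cE)\geq c$.
\end{lemma}

Second, the tail of $D$ is controlled by the field on a single layer.

\begin{lemma}\label{lem:layer}
For every integer $n\geq1$,
\[
\PP(\cE\cap\{D>n\})\leq C\,\E\Big[\sum_{v\in\cA_n}e_{S_n}(v)\,\psi_v\Big].
\]
\end{lemma}

To sum this over $n$, we need $\ell^2$ bounds on the two factors. The first of these is deterministic.

\begin{lemma}\label{lem:l2}
$\sum_{n\geq1}\sum_{v\in\cA_n}e_{S_n}(v)^2\leq\Cp\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:volume}
$\E\big[\sum_{v\in S_\infty\setminus S_0}\psi_v^2\big]\leq CN^2\sqrt{\log N}$.
\end{lemma}

On $\cE$, the distance $D$ is a finite integer. The layers $\cA_n$, $n\geq1$, partition $S_\infty\setminus S_0$. So Lemmas~\ref{lem:layer} and~\ref{lem:l2} and the Cauchy--Schwarz inequality give
\begin{align*}
\E[D\mathbf 1_{\cE}]=\sum_{n\geq0}\PP(\cE\cap\{D>n\})
&\leq1+C\,\E\Big[\sum_{n\geq1}\sum_{v\in\cA_n}e_{S_n}(v)\psi_v\Big]\\
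&\leq1+C(\Cp\Lambda)^{1/2}\Big(\E\sum_{v\in S_\infty\setminus S_0}\psi_v^2\Big)^{1/2}.
\end{align*}
By Lemmas~\ref{lem:cap}(d) and~\ref{lem:volume}, the right side is at most $CN(\log N)^{1/4}$. Dividing by $\PP(\cE)$ and using Lemma~\ref{lem:cross} proves the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cross}}

Let $K=\cI_\infty$ and $\lambda=2|h|+2(\Cp A)^{-1/2}$. On $\cE^c$, \eqref{eq:boundary} shows that $\phi\leq h$ on the boundary of $K$. Since $\Cp K\geq\Cp A$, on this event
\[
W_\lambda(K)\leq e^{-\lambda(\lambda/2-h)\Cp K}\leq e^{-2}\leq\tfrac12 .
\]
But $\E W_\lambda(K)=1$ and $\cE\in\cF_K$. So by Proposition~\ref{prop:mart} and Cauchy--Schwarz,
\[
\tfrac12\leq\E[W_\lambda(K)\mathbf 1_\cE]=\E[W_\lambda(\Lambda)\mathbf 1_\cE]\leq e^{\lambda^2\Cp\Lambda/2}\,\PP(\cE)^{1/2}.
\]
Both $\lambda$ and $\Cp\Lambda$ are bounded, by Lemma~\ref{lem:cap}(d). \qed

\subsection{Proof of Lemma~\ref{lem:layer}}

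We first show that on $\cE\cap\{D>n\}$ the capacity still has to grow by a constant. On this event $\cI_n\subset\tV_{\beta N}$, while $\cI_\infty$ contains a lattice path from $V_{\alpha N}$ to one of the four sides of $\partial V_{\gamma N}$, say the side $\{x_1=N_\gamma\}$. So for $1\leq j\leq N_\gamma-N_\beta$ there is a vertex $v_j\in\cI_\infty$ with first coordinate $N_\beta+j$.

The function
\[
x\mapsto1-u_{\cI_n}(x)-\frac{x_1-N_\beta}{N}
\]
is nonnegative on $\cI_n\cup\partial V_N$ and harmonic elsewhere, so it is nonnegative everywhere. Hence $f=u_{\cI_\infty}-u_{\cI_n}$ satisfies $f(v_j)\geq j/N$. By Lemma~\ref{lem:cap}(b) and (c),
\[
\Cp\cI_\infty-\Cp\cI_n=Q(f)\geq\frac1{4N}\sum_{j=1}^{N_\gamma-N_\beta}\frac{j^2}{N^2}\geq\frac{(\gamma-\beta)^3}{96}.
\]

Since $\{D>n\}\in\cF_{\cI_n}$, Proposition~\ref{prop:survival} with $s=(\gamma-\beta)^3/96$ now yields
\[
\PP(\cE\cap\{D>n\})\leq C\,\E\big[\ip{e_{\cI_n}}{\psi^+}\mathbf 1_{D>n}\big].
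\]
On $\{D>n\}$, only points of $\cA_n$ contribute to $\ip{e_{\cI_n}}{\psi^+}$, by \eqref{eq:boundary}. On $\cA_n$ we always have $\psi\geq0$, and $e_{\cI_n}\leq e_{S_n}$ by Lemma~\ref{lem:cap}(a). The lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:l2}}

The sets $S_n$ consist of vertices, so their equilibrium potentials are linear on every edge. For $v\in\cA_n$, the function $u_{S_{n-1}}$ is harmonic at $v$, and therefore
\[
1-u_{S_{n-1}}(v)=\frac14\sum_{w\sim v}\big(1-u_{S_{n-1}}(w)\big)\geq\frac14\sum_{w\sim v}\big(1-u_{S_n}(w)\big)=e_{S_n}(v),
\]
where the sums run over the four neighbors of $v$. By Lemma~\ref{lem:cap}(b),
\[
\Cp S_n-\Cp S_{n-1}=\ip{e_{S_n}}{1-u_{S_{n-1}}}\geq\sum_{v\in\cA_n}e_{S_n}(v)^2 .
\]
Sum over $n$ and use $\Cp S_n\leq\Cp\Lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:volume}}

Fix $v\in V_{\gamma N}$ with $|v|_\infty=N_\alpha+r$, where $r\geq1$. Put $s=r/(8N)$ and $\sigma^2=G(v,v)$. We claim that
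\begin{equation}\label{eq:onepoint}
\E\big[\psi_v^2\,\mathbf 1_{v\in S_\infty}\big]\leq C\sigma/\sqrt s .
\end{equation}
Since $\sigma\geq1$, we have $\E|\psi_v|^k\leq C\sigma^k$ for $k=2,3$. The case $k=2$ already proves \eqref{eq:onepoint} when $\sigma\leq1/\sqrt s$, so assume that $\sigma>1/\sqrt s$.

We explore from $v$. As $u_{\{v\}}=G(\cdot,v)/\sigma^2$, we have $e_{\{v\}}(v)=\Cp\{v\}=\sigma^{-2}<s$. If $v\in S_\infty$, then $\cI_\infty^{\{v\}}$ contains a lattice path from $v$ to $V_{\alpha N}$. Such a path visits at least $r$ columns or at least $r$ rows, so $\Cp\cI^{\{v\}}_\infty\geq r/(4N)=2s$ by Lemma~\ref{lem:cap}(c). Thus $v\in S_\infty$ implies $\Cp\cI^{\{v\}}_\infty-\Cp\{v\}\geq s$, and Proposition~\ref{prop:survival} with $t=0$ gives
\[
\PP(v\in S_\infty\mid\cF_{\{v\}})\leq\frac{C\psi_v^+}{\sigma^2\sqrt s}.
\]
Multiplying by $\psi_v^2$ and taking expectations proves \eqref{eq:onepoint}.

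There are at most $8N$ vertices $v$ for each value of $r$, and $\sigma\leq C\sqrt{\log N}$ by \eqref{eq:green}. Therefore
\[
\E\Big[\sum_{v\in S_\infty\setminus S_0}\psi_v^2\Big]\leq CN\sqrt{\log N}\sum_{r=1}^N\sqrt{\frac Nr}\leq CN^2\sqrt{\log N},
\]
which is the assertion of the lemma. \qed

\end{document}
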